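\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\aeff}{a^{\rm eff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sa}{\mathsf a}
\newcommand{\He}{H^1_0(\Omega_\ve,\partial\Omega)}

\begin{document}

\title{Sharp asymptotics of the whole spectrum in a perforated domain with Fourier boundary conditions}
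\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an elliptic spectral problem in an $\ve$-periodically perforated Lipschitz domain. The Fourier condition on the holes has a slowly varying coefficient $q$. For an arbitrary continuous $q$ we compare the whole spectrum with that of a Schr\"odinger operator whose potential is proportional to $q/\ve$. The error bound is uniform in the index of the eigenvalue, and each of its three terms is optimal. If $q$ has a single non-degenerate minimum, we obtain complete asymptotic expansions of the localized eigenpairs for any multiplicity, and determine when the known rate $\ve^{1/4}$ improves to $\ve^{1/2}$. In the absence of holes, our estimate replaces the bound $\ve\lambda^{3/2}$ for Dirichlet eigenvalues by $\ve\lambda+\ve^2\lambda^2$.
\end{abstract}

\section{Introduction}

The subject of this paper is the eigenvalue problem
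\begin{equation}\label{prob}
\left\{\begin{array}{ll}
-\dv\big(a(x/\ve)\nabla u^\ve\big)=\lambda^\ve u^\ve, & x\in\Omega_\ve,\\[1mm]
a(x/\ve)\nabla u^\ve\cdot n=-q(x)u^\ve, & x\in\Sigma_\ve,\\[1mm]
u^\ve=0, & x\in\partial\Omega.
\end{array}\right.
\end{equation}
Here $\Omega_\ve$ is obtained from a bounded domain $\Omega\subset\R^d$ by removing an $\ve$-periodic array of holes whose size is of order $\ve$. The area of their boundary $\Sigma_\ve$ grows like $1/\ve$. The Fourier condition therefore acts as a large potential $\varkappa q/\ve$, where $\varkappa$ is the surface-to-volume ratio of the cell.

Chiad\`o Piat, Pankratova and Piatnitski \cite{CPP} showed that this potential localizes the eigenfunctions. They assume that
\begin{itemize}
\item $q$ is positive and of class $C^3$;
\item its minimum $q_0$ is attained at a single point, which lies inside $\Omega$;
\item this minimum is non-degenerate.
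\end{itemize}
Their main theorem states that
\begin{equation}\label{old}
\lambda_j^\ve=\frac{\varkappa q_0}{\ve}+\frac{\mu_j^\ve}{\sqrt\ve},\qquad
|\mu_j^\ve-\mu_j|\le c_j\ve^{1/4}\quad\text{for }\ve<\ve_j,
\end{equation}
where $\mu_j$ are the eigenvalues of a harmonic oscillator, and gives the same rate for the eigenfunctions. Thus $j$ is fixed, and $\lambda_j^\ve$ is determined up to $O(\ve^{-1/4})$.

We remove all three assumptions and the restriction on $j$. Let $e_j^\ve$ be the Dirichlet eigenvalues of $-\dv(\aeff\nabla)+\varkappa(q-q_0)/\ve$ in $\Omega$, and let $\omega$ be the modulus of continuity of $q$. We prove that, for all $j$ at once,
\begin{equation}\label{new}
\Big|\lambda_j^\ve-\frac{\varkappa q_0}{\ve}+\gamma q_0^2-e_j^\ve\Big|
\le C\Big(\frac{\omega(\ve)}{\ve}+\ve e_j^\ve+(\ve e_j^\ve)^2\Big),
\end{equation}
where $\gamma$ is found from a cell problem. The first term on the right can be omitted if $q\in C^{1,1}$ and $q>q_0$ on $\partial\Omega$. In the situation of \eqref{old} the error is then $O(\ve^{1/2})$. We show that none of the three terms can be improved.

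Under the assumptions of \cite{CPP} we go further. For smooth $q$, every eigenvalue has a complete expansion in powers of $\ve^{1/4}$, and the eigenspaces are approximated to any order. The rate $\ve^{1/4}$ in \eqref{old} is attained in some cases, but only at levels of the oscillator that carry both even and odd eigenfunctions. At all other levels, in particular at simple ones, the error is $O(\ve^{1/2})$.

Problem \eqref{prob} without slow variation of $q$ was studied by Pastukhova \cite{Pa}. Localization caused by a large locally periodic potential was described in \cite{AP}, and for a perforated cylinder in \cite{PP}. A Robin--Neumann variant of \eqref{prob} is treated in \cite{Ca}, operator estimates for small Robin holes in \cite{KP}, and optimal rates for Dirichlet holes in \cite{SZ}. We do not consider locally periodic coefficients here.

For domains without holes, the best estimate uniform in $j$ that we know of is that of Kenig, Lin and Shen \cite{KLS}: $|\lambda_j^\ve-\lambda_j|\le C\ve\lambda_j^{3/2}$ in $C^{1,1}$ or convex domains. For scalar equations, \eqref{new} gives $C(\ve\lambda_j+\ve^2\lambda_j^2)$ in every Lipschitz domain. This is of smaller order throughout the range $1\ll\lambda_j\ll\ve^{-2}$. Armstrong and Venkatraman \cite{AV} obtained high-order expansions for periodic operators with a confining potential in $\R^d$. Their estimates involve spectral gaps, and multiple eigenvalues are assumed to split at second order. Complete expansions at a non-degenerate well of a Schr\"odinger operator, and the role of parity in them, go back to \cite{Si,HS}.

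To prove \eqref{new} we construct two maps of finite range between the perforated and the homogenized energy spaces, one in each direction. Neither map increases the energy, and the energy that is lost controls the error in the surface term. Several of the tools are known: Steklov smoothing and its iterates \cite{ZP,Pa2}, factorization by a cell eigenfunction \cite{Va}, and small inward shifts of a Lipschitz boundary (compare \cite{SS}). The proof that the last term in \eqref{new} is optimal uses a version of the sign property of the Burnett coefficients \cite{COV}.

\section{Problem statement}

We use the geometry of \cite{CPP}. Let $d\ge2$ and $K=[0,1)^d$. Let $E\subset\R^d$ be a $\mathbb Z^d$-periodic connected open set with Lipschitz boundary $\Sigma$, and put $B=\R^d\setminus E$. We suppose that $K\cap B$ is a compact subset of the interior of $K$, and that $Y=K\cap E$ is connected. The case $B=\emptyset$ is allowed. Put $\Sigma^0=K\cap\Sigma$ and $\varkappa=|\Sigma^0|_{d-1}/|Y|_d$. For a bounded Lipschitz domain $\Omega$, let $I_\ve=\{i\in\mathbb Z^d:\ve(i+K)\subset\Omega\}$ and
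\[
\Omega_\ve=\Omega\setminus\bigcup_{i\in I_\ve}\ve\big(i+(K\cap B)\big),\qquad
\Sigma_\ve=\bigcup_{i\in I_\ve}\ve(i+\Sigma^0).
\]
The standing assumptions are the following.
\begin{itemize}
\item[\bf(H1)] The matrix $a(y)$ is real, symmetric and uniformly positive definite.
\item[\bf(H2)] Its entries are periodic and belong to $L^\infty(\R^d)$.
\item[\bf(H3)] The function $q$ is real, bounded and uniformly continuous on $\R^d$.
\end{itemize}
We write $a^\ve=a(\cdot/\ve)$, $q_0=\min_{\overline\Omega}q$ and $\omega(r)=\sup_{|x-x'|\le r}|q(x)-q(x')|$. The next two conditions are imposed only where stated. The second implies the first.
\begin{itemize}
\item[\bf(H4)] $q$ is of class $C^{1,1}$ near $\overline\Omega$, and $q>q_0$ on $\partial\Omega$.
\item[\bf(H5)] $q$ is of class $C^3$ near $\overline\Omega$, its only minimum point in $\overline\Omega$ is $0\in\Omega$, and $\nabla^2q(0)$ is positive definite.
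\end{itemize}

\noindent\emph{Convention.} In integrals and $L^2$ norms over $Y$, $E$, $\ve E$, $\Omega_\ve$, over their subsets and over the boundaries of the holes, the volume or surface measure is divided by $|Y|_d$. Integrals over $K$, $\Omega$ and $\R^d$ have the usual meaning. We write $\av f=\int_Yf$ and $\av f_\Sigma=\int_{\Sigma^0}f$, so that $\av1=1$ and $\av1_\Sigma=\varkappa$. The symbol $\|f\|$ denotes the $L^2$ norm of $f$ over its domain of definition.

\medskip
Let $\He$ be the space of functions in $H^1(\Omega_\ve)$ that vanish on $\partial\Omega$. We extend them by zero outside $\Omega$. The weak form of \eqref{prob} is
\begin{equation}\label{weak}
\int_{\Omega_\ve}a^\ve\nabla u^\ve\cdot\nabla\varphi+\int_{\Sigma_\ve}qu^\ve\varphi
=\lambda^\ve\int_{\Omega_\ve}u^\ve\varphi,\qquad\varphi\in\He .
\end{equation}
It has eigenvalues $\lambda_1^\ve\le\lambda_2^\ve\le\dots\to\infty$ and $L^2$-orthonormal eigenfunctions $u_j^\ve$.

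Let $H^1_\#(Y)$ be the periodic Sobolev space. Define $N_\xi=N\cdot\xi$ for $\xi\in\R^d$, and $\chi$, as the solutions in this space of
\begin{equation}\label{cell}
\av{a(\xi+\nabla N_\xi)\cdot\nabla\varphi}=0,\qquad
\av{a\nabla\chi\cdot\nabla\varphi}=\varkappa\av\varphi-\av\varphi_\Sigma,\qquad\varphi\in H^1_\#(Y).
\end{equation}
We normalize them by $\av N_\Sigma=0$ (by $\av N=0$ if $B=\emptyset$) and $\av\chi=0$. They are bounded, by Lemma~\ref{aux-cell}. Put
\[
\aeff\xi=\av{a(\xi+\nabla N_\xi)},\qquad
\gamma=\av{a\nabla\chi\cdot\nabla\chi}=-\av\chi_\Sigma .
\]
The matrix $\aeff$ is symmetric and positive definite, and $\gamma>0$ if $B\ne\emptyset$. The effective problem is
\begin{equation}\label{eff}
-\dv(\aeff\nabla w)+\frac\varkappa\ve\,(q(x)-q_0)\,w=e\,w,\qquad w\in H_0^1(\Omega).
\end{equation}
Denote its eigenpairs by $(e_j^\ve,w_j^\ve)$, with $e_j^\ve$ in increasing order, and note that $e_1^\ve\ge c>0$. The quantity to be estimated is
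\[
\Delta_j^\ve=\lambda_j^\ve-\frac{\varkappa q_0}\ve+\gamma q_0^2-e_j^\ve .
\]
We state here the results on eigenvalues. For the eigenfunctions see Theorems~\ref{th-ef} and~\ref{th-ef-full}.

\begin{theorem}\label{th-main}
Assume {\bf(H1)--(H3)}. There are $C$ and $\ve_0>0$, depending only on $\Omega$, $E$, $a$ and $\sup|q|$, such that
\begin{equation}\label{main}
|\Delta_j^\ve|\le C\Big(\frac{\omega(\ve)}\ve+\ve e_j^\ve+(\ve e_j^\ve)^2\Big)
\qquad\text{for all }\ve<\ve_0\text{ and all }j\ge1 .
\end{equation}
Under {\bf(H4)} the term $\omega(\ve)/\ve$ can be omitted. In that case $C$ and $\ve_0$ depend on $q$, but still not on $j$.
\end{theorem}

\begin{corollary}\label{cor}
Assume {\bf(H1)--(H3)}, and let $\ve$ be small.
\begin{enumerate}
\item Let $B\ne\emptyset$, and let $q$ be positive and Lipschitz. If $\nu_j^\ve$ are the Dirichlet eigenvalues of $-\dv(\aeff\nabla)+\varkappa q/\ve$ in $\Omega$, then
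\[
\sup_{j\ge1}\Big|\frac1{\lambda_j^\ve}-\frac1{\nu_j^\ve}\Big|\le C\ve^2 .
\]
\item Let $B=\emptyset$. If $\lambda_j$ are the Dirichlet eigenvalues of $-\dv(\aeff\nabla)$ in $\Omega$, then $|\lambda_j^\ve-\lambda_j|\le C(\ve\lambda_j+\ve^2\lambda_j^2)$ for all $j$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~\ref{th-main} allows several minima, degenerate minima, and minima on $\partial\Omega$. For example, let $B\ne\emptyset$ and $0\in\Omega$. Let $q$ be Lipschitz with $q=q_0+p_m$ in $\Omega$, where $p_m$ is homogeneous of degree $m\ge1$ and positive away from $0$. Substituting $x=\ve^{1/(m+2)}z$ in \eqref{eff}, we see that $\ve^{2/(m+2)}(\lambda_j^\ve-\varkappa q_0/\ve)$ tends to the $j$th eigenvalue of $-\dv(\aeff\nabla)+\varkappa p_m$ in $\R^d$.
\end{remark}

If $B\neq\emptyset$ and {\bf(H5)} holds, put $\mu_j^\ve=\sqrt\ve(\lambda_j^\ve-\varkappa q_0/\ve)$ and
\[
H_0=-\dv(\aeff\nabla)+z^TQz,\qquad Q=\tfrac\varkappa2\nabla^2q(0).
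\]
Let $\mu_j$ be the eigenvalues of $H_0$ in $L^2(\R^d)$, and $v_j$ its orthonormal eigenfunctions. We write $q_k$ for the homogeneous Taylor term of $q$ of degree $k$ at $0$.

\begin{theorem}\label{th-osc}
Assume {\bf(H1)--(H3)}, {\bf(H5)} and $B\ne\emptyset$.
\begin{enumerate}
\item We have $|\mu_j^\ve-\mu_j|\le C\ve^{1/4}\mu_j^{3/2}$ whenever $\mu_j\le c\,\ve^{-1/2}$. The positive constants $C,c$ do not depend on $j$ or $\ve$.
\item Let $q$ be $C^\infty$ near $0$. Then for every $j$ there are numbers $\mu_{j,k}$ such that, for every $n$,
\[
\mu_j^\ve=\mu_j+\sum_{k=1}^n\mu_{j,k}\,\ve^{k/4}+O(\ve^{(n+1)/4}).
\]
Let $\mu$ be an eigenvalue of $H_0$ and $\mathcal I=\{j:\mu_j=\mu\}$. The numbers $\mu_{j,1}$, $j\in\mathcal I$, are the ordered eigenvalues of
\begin{equation}\label{M1}
M_1=\Big(\varkappa\int_{\R^d}q_3\,v_iv_l\,dz\Big)_{i,l\in\mathcal I}.
\end{equation}
\item If in addition the $v_j$, $j\in\mathcal I$, are all even or all odd, then $\mu_{j,k}=0$ for $j\in\mathcal I$ and all odd $k$. This applies to every simple eigenvalue.
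\end{enumerate}
\end{theorem}

The last theorem shows that these estimates are optimal.

\begin{theorem}\label{th-sharp}
Assume {\bf(H1)--(H3)}, $B\ne\emptyset$ and $0\in\Omega$. For small $\ve$ the following statements hold, with positive constants independent of $\ve$, $j$ and $t$.
\begin{enumerate}
\item If $a=I$ and $q$ is Lipschitz, then $\Delta_j^\ve\le-c(\ve e_j^\ve)^2$ for all $j$ with $C\ve^{-1}\le e_j^\ve\le c\,\ve^{-2}$.
\item There is a smooth $q$ satisfying {\bf(H4)} for which $\ve e_1^\ve\to0$ and $\Delta_1^\ve\le-c\,\ve e_1^\ve$.
\item If $q=t\operatorname{dist}(x/\ve,\Sigma)$ with $C\ve\le t\le1$, then $\ve e_1^\ve\le C$ and $\Delta_1^\ve\le-c\,\omega(\ve)/\ve$.
\item There is a smooth positive $q$ satisfying {\bf(H5)} with $|\mu_3^\ve-\mu_3|\ge c\,\ve^{1/4}$, and another one with $|\mu_1^\ve-\mu_1|\ge c\,\ve^{1/2}$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{th-main}}

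\subsection{Preliminaries. Comparison of energies}

In this subsection the period equals one. We put $\hat f(\xi)=\int fe^{-i\xi\cdot y}dy$ and include the factor $(2\pi)^{-d}$ in $d\xi$. Let $A(\xi)=\aeff\xi\cdot\xi$ and $\theta(\xi)=\min(1,|\xi|)$, and define
\[
\sa[u]=\int_Ea\nabla u\cdot\nabla u,\qquad
\sa_0[v]=\int A|\hat v|^2d\xi,\qquad
[v]^2=\int\theta^4|\hat v|^2d\xi .
\]
Round brackets will denote the associated bilinear forms.

Fix a radial function $\rho_0\in C_0^\infty(\R^d)$ with $\rho_0\ge0$ and $\int\rho_0=1$. Let $\rho$ be its convolution with three copies of the indicator function of $[-\frac12,\frac12]^d$, and put $S\phi=\rho*\phi$. The properties of $S$ are collected in Lemma~\ref{aux-S}.

Let $\Pi$ be the usual linear extension operator from $E$ to $\R^d$, see \cite{OSY}. It acts in the same way in each cell, preserves constants, and satisfies
\[
\|\Pi u\|_{L^2(K)}\le C\|u\|_{L^2(Y)},\qquad\|\nabla\Pi u\|_{L^2(K)}\le C\|\nabla u\|_{L^2(Y)} .
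\]
The vector function $\Pi(y+N)-y$ is periodic. Denote its mean over $K$ by $b$, and put
\[
J_0\phi=S\phi+N\cdot\nabla S\phi\quad\text{on }E,\qquad
R_0u=(S\Pi u)(\cdot-b)\quad\text{on }\R^d .
\]
Both maps are bounded in $L^2$. By Lemma~\ref{aux-S}(b) and the bound $\|f(\cdot-y)-f\|\le|y|\,\|\nabla f\|$,
\begin{equation}\label{basic}
\|\nabla J_0\phi\|+\|J_0\phi-\phi\|_{L^2(E)}\le C\|\nabla\phi\|,\qquad
\|\nabla R_0u\|+\|R_0u-u\|_{L^2(E)}\le C\|\nabla u\| .
\end{equation}

\begin{lemma}\label{l-three}
For $\phi\in H^2(\R^d)$ and $r\in H^1(E)$,
\begin{align}
|\sa[J_0\phi]-\sa_0[\phi]|&\le C\|\nabla^2\phi\|^2,\label{e1}\\
|\sa(J_0\phi,r)-\sa_0(\phi,R_0r)|&\le C\|\nabla^2\phi\|\,\|\nabla r\|,\label{e2}\\
\|R_0J_0\phi-\phi\|&\le C\|\nabla^2\phi\| .\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{aux-S}(c) with $\Phi=1+iN_\xi$. Then $a_\Phi=A+\av{N_\xi^2\,a\xi\cdot\xi}$. Since $\rho$ is even, $|a_\Phi\hat\rho^2-A|\le C|\xi|^4$, and \eqref{e1} follows.

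Define a periodic matrix $g$ on $\R^d$ by $g\xi=|Y|_d^{-1}\mathbf 1_E\,a(\xi+\nabla N_\xi)-\aeff\xi$. By \eqref{cell}, its columns are divergence free and have zero mean. We have
\[
\sa(J_0\phi,r)=\int_{\R^d}(\aeff+g)\nabla S\phi\cdot\nabla\Pi r\,dy+O(\|\nabla^2\phi\|\,\|\nabla r\|).
\]
The term with $\aeff$ equals $\sa_0(\phi(\cdot-b),R_0r)$, and removing the shift costs at most $C\|\nabla^2\phi\|\|\nabla r\|$. The term with $g$ equals
\[
-\sum_{k,l}\int\partial_k\partial_l\phi(z)\Big(\int\rho(y-z)g_{kl}(y)\,\Pi r(y)\,dy\Big)dz .
\]
By Lemma~\ref{aux-S}(a), any constant can be subtracted from $\Pi r$ in the inner integral. The Poincar\'e inequality then bounds this integral by a constant times the $L^2$ norm of $\nabla\Pi r$ over a ball of fixed radius about $z$. This proves \eqref{e2}.

If $\phi$ is affine, Lemma~\ref{aux-S}(a) gives $S\Pi J_0\phi=\phi+b\cdot\nabla\phi$, that is, $R_0J_0\phi=\phi$. For any $\phi$, the $L^2$ norm of $R_0J_0\phi-\phi$ over a cell is bounded by a constant times that of $\phi$ over a concentric ball of fixed radius. Subtract from $\phi$ its best affine approximation in this ball, use the Poincar\'e inequality twice, and sum over the cells. This gives \eqref{e3}.
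\end{proof}

Let $u\in H^1(E)$, $\phi\in H^2(\R^d)$ and $r=u-J_0\phi$. Expand $\sa[u]=\sa[J_0\phi]+2\sa(J_0\phi,r)+\sa[r]$ and apply \eqref{e1} and \eqref{e2}. By \eqref{e3} and an integration by parts,
\[
\sa_0(\phi,R_0r)=\sa_0(\phi,R_0u)-\sa_0[\phi]+O(\|\nabla^2\phi\|^2).
\]
Hence, for a sufficiently large constant $L$,
\begin{align}
\sa[J_0\phi]&\le\int A(1+LA)|\hat\phi|^2d\xi,\label{up}\\
\sa[u]&\ge2\sa_0(\phi,R_0u)-\int A(1+LA)|\hat\phi|^2d\xi+\tfrac12\sa[u-J_0\phi].\label{low}
\end{align}

We compensate for the factor $1+LA$ by smoothing once more. Since $\rho_0$ is a smooth probability density, $\hat\rho_0(\xi)^2\le(1+c|\xi|^2)^{-1}$ for some $c>0$. Let $T$ be the convolution operator with symbol $\hat T(\xi)=\hat\rho_0\big(L'(\aeff)^{1/2}\xi\big)$, where $L'$ is so large that
\begin{equation}\label{T}
\hat T^2\le(1+2LA)^{-1}.
\end{equation}
Put $\mathsf J=J_0T$ and $\mathsf R=TR_0$. These maps are bounded in $L^2$, satisfy \eqref{basic}, and enlarge supports by at most a fixed distance.

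\begin{definition}
A pair $(u,v)\in H^1(E)\times H^1(\R^d)$ is \emph{$\varrho$-matched} if for some $\phi\in H^2(\R^d)$
\[
\|u-J_0\phi\|_{H^1(E)}+\|v-\phi\|+\|\nabla^2\phi\|\le\varrho .
\]
\end{definition}

\begin{lemma}\label{l-defect}
For $v\in H^1(\R^d)$, the number $\varrho^2=\sa_0[v]-\sa[\mathsf Jv]$ is non-negative, and $(\mathsf Jv,v)$ is $C\varrho$-matched. For $u\in H^1(E)$, the number $\varrho^2=\sa[u]-\sa_0[\mathsf Ru]$ is non-negative, and $(u,\mathsf Ru)$ is $C\varrho$-matched.
\end{lemma}

\begin{proof}
In the first case take $\phi=Tv$. By \eqref{up} and \eqref{T},
\[
\varrho^2\ge\int\frac{LA^2}{1+2LA}|\hat v|^2d\xi\ge c[v]^2,
\]
while $\|v-\phi\|+\|\nabla^2\phi\|\le C[v]$.

In the second case put $f=R_0u$, $\hat\phi=\hat f/(1+LA)$ and $r=u-J_0\phi$. By \eqref{low} and \eqref{T},
\[
\varrho^2\ge\int\Big(\frac A{1+LA}-\frac A{1+2LA}\Big)|\hat f|^2d\xi+\tfrac12\sa[r]
\ge c\big([f]^2+\|\nabla r\|^2\big).
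\]
Comparing symbols, we have $\|\nabla^2\phi\|+\|f-\phi\|+\|f-Tf\|\le C[f]$. Finally, $R_0r=(f-\phi)+(\phi-R_0J_0\phi)$. So \eqref{basic} and \eqref{e3} give $\|r\|\le C(\|\nabla r\|+\|R_0r\|)\le C\varrho$.
\end{proof}

Next we compare the surface and volume terms of a matched pair.

\begin{lemma}\label{l-weight}
Let $p$ be continuous, $0\le p\le C_0$, and let $0\le\delta\le C_0$. Suppose that for each $z\in\R^d$ there is a vector $b_z$ with $|b_z|^2\le C_0\delta$ and
\[
|p(y)-p(z)-b_z\cdot(y-z)|\le C_0\delta\qquad\text{for }y-z\in\operatorname{supp}\rho .
\]
Let $(u,v)$ be $\varrho$-matched, and put $X=(\int_\Sigma pu^2)^{1/2}$, $X_0=(\varkappa\int_{\R^d}pv^2)^{1/2}$. Then
\begin{equation}\label{weight}
|X^2-X_0^2|\le C\big(\varrho\min(X,X_0)+\varrho^2+\|\nabla v\|^2+\delta\|v\|^2\big).
\end{equation}
The same inequality, with $\delta=0$, holds for $X=\|u\|$ and $X_0=\|v\|$.
\end{lemma}

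\begin{proof}
In the first assertion we may assume that $\varkappa>0$. Put $w=S\phi$, $U=J_0\phi$ and $Z=\varrho+\|\nabla v\|+\delta^{1/2}\|v\|$. Since $\rho$ is even, $\|w-v\|\le C\varrho$. Also $\|\nabla w\|\le\|\nabla v\|+C\varrho$. Let $G(z)$ be the supremum of $|\nabla^2w|$ over a ball of fixed radius about $z$ that contains $z+\operatorname{supp}\rho$. By Lemma~\ref{aux-S}(b), $\|G\|\le C\varrho$. In this ball
\[
U(y)=w(z)+\nabla w(z)\cdot\big(y-z+N(y)\big)+O(G(z)).
\]
Lemma~\ref{aux-S}(a) and the normalization $\av N_\Sigma=0$ give
\[
\int_\Sigma\rho(\cdot-z)\,p=\varkappa p(z)+O(\delta),\qquad
\int_\Sigma\rho(\cdot-z)\big(U-w(z)\big)=O(G(z)).
\]
Since $p(y)-p(z)=O(\delta^{1/2})$, it follows that
\[
\int_\Sigma\rho(\cdot-z)\,pU^2=\varkappa pw^2+O\big(p|w|G+|\nabla w|^2+G^2+\delta w^2\big),
\]
where the right-hand side is evaluated at $z$.

Let $X'$, $X_0'$ be the quantities $X$, $X_0$ computed for the pair $(U,w)$. Integration in $z$ yields $|X'^2-X_0'^2|\le C(\varrho X_0'+Z^2)$, and in particular $|X'-X_0'|\le CZ$. By the trace inequality, $|X-X'|+|X_0-X_0'|\le C\varrho$. These three bounds imply \eqref{weight}.

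For the second assertion repeat the argument with $p=1$ and with $E$ in place of $\Sigma$. The only new term is $2w\nabla w\cdot\av N$, and its integral vanishes.
\end{proof}

\subsection{Change of unknowns. Rescaled forms}

In general we put $\eta=\ve+\omega(\ve)/\ve$ and $p=\max(q-q_0,0)$. For the statement under {\bf(H4)} we put $\eta=\ve$. In that case $p$ is $q-q_0$ times a smooth non-negative cut-off that equals one near $\overline\Omega$ and is supported where $q$ is $C^{1,1}$ and $q\ge q_0$. In both cases $p\ge0$ on $\R^d$ and $p=q-q_0$ in $\overline\Omega$. The function $p(\ve\,\cdot)$ satisfies the hypothesis of Lemma~\ref{l-weight} with $\delta=\ve\eta$: take $b_z=0$ in the first case and $b_z=\ve\nabla p(\ve z)$ in the second.

Let $(\Lambda(t),\psi_t)$ be the cell eigenpair from Lemma~\ref{aux-cell}, and put
\begin{equation}\label{Lam}
\psi^\ve=\psi_{\ve q_0}(\cdot/\ve)=1+O(\ve),\qquad
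\Lambda_\ve=\ve^{-2}\Lambda(\ve q_0)=\frac{\varkappa q_0}\ve-\gamma q_0^2+O(\ve).
\end{equation}
We work with three forms:
\begin{align*}
\fa[u]&=\int_{\Omega_\ve}\big(a^\ve\nabla u\cdot\nabla u+(1-\Lambda_\ve)u^2\big)+\int_{\Sigma_\ve}qu^2,&&u\in\He,\\
\fb[v]&=\int_{\R^d}\big(\aeff\nabla v\cdot\nabla v+v^2+\ve^{-1}\varkappa pv^2\big),&&v\in H^1(\R^d),\\
\fc[w]&=\int_{\ve E}\big(a^\ve\nabla w\cdot\nabla w+w^2\big)+\int_{\ve\Sigma}pw^2,&&w\in H^1(\ve E).
\end{align*}

\begin{lemma}\label{l-fact}
Let $\ve$ be small, $u\in\He$, and $w=u/\psi^\ve$ on $\ve E$. Then
\[
\fa[u]\ge c\|u\|^2_{H^1(\Omega_\ve)},\qquad\fc[w]\le(1+C\ve)\fa[u],\qquad
\big|\|w\|^2-\|u\|^2\big|\le C\ve\|u\|^2+C\ve^2\fa[u].
\]
If $u$ vanishes in the cells with $i\notin I_\ve$, then also $\fa[u]\le(1+C\ve)\fc[w]$.
\end{lemma}

\begin{proof}
Let $\tilde\fa$ be the form $\fa$ with $\Omega_\ve,\Sigma_\ve$ replaced by $\ve E,\ve\Sigma$. By \eqref{gs} and \eqref{Lam}, $\tilde\fa[u]=(1+O(\ve))\fc[w]$ and $\tilde\fa[u]\ge\int_{\ve E}u^2$. Identity \eqref{gs} with $t=2\ve q_0$ gives
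\[
\tilde\fa[u]\ge\frac12\int_{\ve E}a^\ve\nabla u\cdot\nabla u
+\ve^{-2}\Big(\tfrac12\Lambda(2\ve q_0)-\Lambda(\ve q_0)\Big)\int_{\ve E}u^2 ,
\]
and the last coefficient is bounded. Thus $\tilde\fa[u]\ge c\|u\|^2_{H^1(\ve E)}$. By \eqref{layer},
\[
\fa[u]=\tilde\fa[u]+\int_{\Omega_\ve\setminus\ve E}a^\ve\nabla u\cdot\nabla u+O(\ve\|\nabla u\|^2).
\]
This proves the first two inequalities. The third follows from \eqref{Lam} and \eqref{layer}. In the last assertion $\fa[u]=\tilde\fa[u]$.
\end{proof}

\begin{definition}
Let $\fs,\ft\in\{\fa,\fb,\fc\}$. An $\ve$-dependent linear map $\mathcal T$ from a subspace of the domain of $\fs$ to the domain of $\ft$ is \emph{admissible} if
\begin{equation}\label{adm1}
\|\mathcal Tg\|\le C\|g\|,\qquad
\|\mathcal Tg-g\|^2_{L^2(\ve E)}\le C\ve^2\big(\fs[g]+\eta\|g\|^2\big),
\end{equation}
and if, for all real $\tau$ with $|\tau|\le\ve^{-2}$,
\begin{equation}\label{adm2}
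\ft[\mathcal Tg]+\tau\|\mathcal Tg\|^2\le\fs[g]+\tau\|g\|^2
+C(\ve+\ve^2|\tau|)\big(\fs[g]+|\tau|\,\|g\|^2\big)+C\eta\|g\|^2 .
\end{equation}
\end{definition}

Taking $\tau=0$ gives $\ft[\mathcal Tg]\le C(\fs[g]+\eta\|g\|^2)$. It follows that a composition of admissible maps is admissible.

\begin{proposition}\label{p-maps}
There are admissible maps $\mathcal J:H_0^1(\Omega)\to\He$, from $\fb$ to $\fa$, and $\mathcal R:\He\to H_0^1(\Omega)$, from $\fa$ to $\fb$.
\end{proposition}

\begin{proof}
Let $\mathsf J_\ve$, $\mathsf R_\ve$ be the maps $\mathsf J$, $\mathsf R$ acting in the variable $y=x/\ve$. We first show that they are admissible between $\fb$ and $\fc$. Condition \eqref{adm1} follows from the $L^2$ bounds and \eqref{basic}.

Put $s=\ve^2(1+\tau)$. Up to the common factor $\ve^{d-2}$, the forms $\fc+\tau$ and $\fb+\tau$ become
\[
\sa[u]+\ve X^2+s\|u\|^2\qquad\text{and}\qquad\sa_0[v]+\ve X_0^2+s\|v\|^2
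\]
in the variable $y$. Here $X$, $X_0$ are as in Lemma~\ref{l-weight}, with the weight $p(\ve\,\cdot)$. Let $g$ be the function to which the map is applied. Let $X_g$ be whichever of $X$, $X_0$ belongs to $g$, and let $\varrho^2$ be the loss of energy in Lemma~\ref{l-defect}. In both directions $\varrho+\|\nabla v\|\le C\|\nabla g\|$ and $\|v\|\le C\|g\|$. By Lemma~\ref{l-weight}, the form at the image exceeds the form at $g$ by at most
\begin{multline*}
-\varrho^2+C\ve\big(\varrho X_g+\|\nabla g\|^2+\ve\eta\|g\|^2\big)+C|s|\big(\varrho\|g\|+\|\nabla g\|^2\big)\\
\le C\big(\ve^2X_g^2+(\ve+|s|)\|\nabla g\|^2+(\ve^2\eta+s^2)\|g\|^2\big).
\end{multline*}
In the variable $x$ this gives \eqref{adm2}.

It remains to take care of the Dirichlet condition. Let $\Theta$ be the diffeomorphism of Lemma~\ref{aux-shift}, with $R$ larger than $\sqrt d$ plus the range of $\mathsf J$ and $\mathsf R$. We have
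\[
p(\Theta(x))\le(1+C\ve)p(x)+C\ve\eta .
\]
In general this follows from $\omega(C\ve)\le C'\omega(\ve)$. Under {\bf(H4)} we choose $\Theta$ to be the identity outside a neighbourhood of $\partial\Omega$ in which $p\ge c>0$, and use the Lipschitz continuity of $p$. Since $D\Theta=I+O(\ve)$, the map $v\mapsto v\circ\Theta^{-1}$ is admissible from $\fb$ to $\fb$.

By Lemma~\ref{l-fact}, division by $\psi^\ve$ is admissible from $\fa$ to $\fc$. Multiplication by $\psi^\ve$ is admissible from $\fc$ to $\fa$ on functions that vanish in the cells with $i\notin I_\ve$. Put
\[
\mathcal Jv=\psi^\ve\,\mathsf J_\ve(v\circ\Theta^{-1}),\qquad
\mathcal Ru=\big(\mathsf R_\ve(u/\psi^\ve)\big)\circ\Theta^{-1}.
\]
By the choice of $R$, both functions are supported in $\Omega$, at a distance greater than $\sqrt d\,\ve$ from $\partial\Omega$.
\end{proof}

\subsection{Estimates for the eigenpairs}

The eigenvalues of $\fa$, and of $\fb$ restricted to $H_0^1(\Omega)$, are
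\[
\alpha_j=\lambda_j^\ve-\Lambda_\ve+1>0,\qquad\beta_j=e_j^\ve+1 .
\]
By \eqref{Lam}, $\Delta_j^\ve=\alpha_j-\beta_j+O(\ve)$. Put $m_j=\min(\alpha_j,\beta_j)$. We claim that, for a small $c_0>0$,
\begin{equation}\label{mj}
|\alpha_j-\beta_j|\le C(\eta+\ve m_j+\ve^2m_j^2)\qquad\text{if }m_j\le c_0\ve^{-2}.
\end{equation}

Let $\fs$ be the form whose $j$th eigenvalue is $m_j$, let $\ft$ be the other form, and let $\mathcal T$ be the corresponding map of Proposition~\ref{p-maps}. Take $g$ in the span of the first $j$ eigenfunctions of $\fs$. The Poincar\'e inequality in the cells gives $\|g\|\le C\|g\|_{L^2(\ve E)}+C\ve\|\nabla g\|$. Since $\ve^2\eta\le C\ve$, it follows from \eqref{adm1} that $\|\mathcal Tg\|\ge c\|g\|$ when $c_0$ and $\ve$ are small. Inequality \eqref{adm2} with $\tau=-m_j$ gives
\[
\ft[\mathcal Tg]-m_j\|\mathcal Tg\|^2\le C(\eta+\ve m_j+\ve^2m_j^2)\|g\|^2 .
\]
The min-max principle now yields \eqref{mj}.

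Suppose that $m_j>c_0\ve^{-2}$. The domain $\Omega_\ve$ contains $j$ disjoint cubes of side $c\min(\ve,j^{-1/d})$, so $\alpha_j\le C(\ve^{-2}+j^{2/d})$. Comparison with the Dirichlet Laplacian gives $\beta_j\ge cj^{2/d}$. Hence $\alpha_j\le C\beta_j$, and $|\alpha_j-\beta_j|\le C\beta_j\le C\ve^2\beta_j^2$. As $e_j^\ve\ge c$, Theorem~\ref{th-main} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
In the first case $\lambda_j^\ve$ and $\nu_j^\ve$ are both at least $\max(m_j,c/\ve)$, and $\eta\le C$. If $m_j\le c_0\ve^{-2}$, then \eqref{mj} gives $|\lambda_j^\ve-\nu_j^\ve|\le C(1+\ve^2m_j^2)\le C\ve^2\lambda_j^\ve\nu_j^\ve$. Otherwise both reciprocals are $O(\ve^2)$. The second case is \eqref{main} with $q=0$.
\end{proof}

The same maps control the eigenfunctions. As in \cite{SZ}, we use a spectral window, so that no gap has to be assumed.

\begin{theorem}\label{th-ef}
Under the assumptions of Theorem~\ref{th-main}, for every $j$ and every $D\in(0,e_j^\ve]$ there is $w\in\operatorname{span}\{w_k^\ve:|e_k^\ve-e_j^\ve|\le D\}$ such that
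\[
\|u_j^\ve-w\|_{L^2(\Omega_\ve)}\le\frac CD\Big(\frac{\omega(\ve)}\ve+\ve(e_j^\ve)^{3/2}\Big).
\]
Under {\bf(H4)} the term $\omega(\ve)/\ve$ can be omitted.
\end{theorem}

\begin{proof}
Put $\tau=\beta_j$ and $\vartheta=\ve\tau^{1/2}+\eta/\tau$. If $\vartheta>1$, take $w=0$. Otherwise \eqref{adm1}, \eqref{adm2} and \eqref{layer} show that both $\mathcal J$ and $\mathcal R$ satisfy
\begin{equation}\label{both}
(\ft+\tau)[\mathcal Tg]\le(1+C\vartheta)(\fs+\tau)[g],\qquad
\|\mathcal Tg-g\|^2_{L^2(\Omega_\ve)}\le C\ve^2(\fs+\tau)[g].
\end{equation}
Let $G_\fa$ and $G_\fb$ be the inverses of the operators defined by $\fa+\tau$ in $L^2(\Omega_\ve)$ and by $\fb+\tau$ in $L^2(\Omega)$. Let $\iota$ be the restriction from $\Omega$ to $\Omega_\ve$. For $\|f\|=1$,
\[
(G_\fa f,f)^{1/2}=\sup_u\frac{(f,u)}{(\fa+\tau)[u]^{1/2}},\qquad
(\iota G_\fb\iota^*f,f)^{1/2}=\sup_v\frac{(f,\iota v)}{(\fb+\tau)[v]^{1/2}} .
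\]
Both numbers are $O(\tau^{-1/2})$, and by \eqref{both} they differ by $O(\vartheta\tau^{-1/2})$. Therefore $\|G_\fa-\iota G_\fb\iota^*\|\le C\vartheta/\tau$.

Put $v=2\tau G_\fb\iota^*u_j^\ve$. Since $|\alpha_j-\tau|\le C\vartheta\tau$, we get $\|u_j^\ve-\iota v\|\le C\vartheta$. Moreover, $\|v\|\le C$, $\|\nabla v\|\le C\tau^{1/2}$, and
\[
v-2\tau G_\fb v=2\tau G_\fb\big(\iota^*(u_j^\ve-\iota v)+(\iota^*\iota-1)v\big).
\]
For $f\in L^2(\Omega)$ and $v'=2\tau G_\fb f$, Lemma~\ref{aux-S}(d) and \eqref{layer} give
\[
|((\iota^*\iota-1)v,v')|\le C\ve\|\nabla(vv')\|_{L^1}+C\ve^2\|\nabla v\|\|\nabla v'\|\le C\vartheta\|f\| .
\]
Thus $\|v-2\tau G_\fb v\|\le C\vartheta$. The operator $1-2\tau G_\fb$ multiplies $w_k^\ve$ by $(\beta_k-\tau)/(\beta_k+\tau)$. Outside the window this factor has modulus at least $D/(3\tau)$. So we may take for $w$ the projection of $v$ onto the window.
\end{proof}

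\section{Proof of Theorem~\ref{th-osc}}

\subsection{Rescaled effective problem}

Put $h=\ve^{1/4}$ and $z=x/h$. The numbers $\tilde\mu_j=h^2e_j^\ve$ are the Dirichlet eigenvalues in $h^{-1}\Omega$ of
\[
H_h=-\dv(\aeff\nabla)+W_h,\qquad W_h(z)=\varkappa h^{-2}p(hz).
\]
Write $W_0=z^TQz$. By {\bf(H5)}, in $h^{-1}\Omega$ we have $W_h\ge c|z|^2$, $|\nabla^2W_h|\le C$ and $|W_h-W_0|\le Ch|z|^3$.

Let $(H,W)$ be either $(H_h,W_h)$ or $(H_0,W_0)$. Let $v$ be a normalized combination of eigenfunctions of $H$ with eigenvalues at most $\mu$. Integration by parts gives
\[
\mu\|Wv\|\ge(Hv,Wv)\ge\|Wv\|^2-\tfrac12\int v^2\dv(\aeff\nabla W)\ge\|Wv\|^2-C .
\]
Hence $\||z|^2v\|\le C\mu$, and $\int|z|^3v^2\le C\mu^{3/2}$. Extending the eigenfunctions of $H_h$ by zero, we obtain $\mu_j\le\tilde\mu_j+Ch\tilde\mu_j^{3/2}$.

For the reverse bound take smooth functions $\zeta,\zeta_1$ with $\zeta^2+\zeta_1^2=1$, where $\zeta\in C_0^\infty(\Omega)$ and $\zeta=1$ near $0$. Let $v$ be a normalized combination of $v_1,\dots,v_j$. The $H_0$-energies of $\zeta(hz)v$ and $\zeta_1(hz)v$ add up to at most $\mu_j+Ch^2$, and $\|\zeta(hz)v\|^2\ge1-Ch^2\mu_j$. Therefore $\tilde\mu_j\le\mu_j+Ch\mu_j^{3/2}$ if $h^2\mu_j$ is small.

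In this range Theorem~\ref{th-main} gives $|\mu_j^\ve-\tilde\mu_j|\le Ch^2$. This proves the first statement.

\subsection{Formal asymptotic expansion}

Let $q$ be smooth near $0$. Fix an eigenvalue $\mu$ of $H_0$, and let $\mathbf v_0$ be the row $(v_j)_{j\in\mathcal I}$. Let $\mathcal P$ be the linear span of all the eigenfunctions of $H_0$. It consists of the polynomial multiples of the Gaussian $v_1$. It is invariant under differentiation and under multiplication by polynomials. The operator $H_0-\mu$ is invertible on the part of $\mathcal P$ orthogonal to $\mathbf v_0$.

To avoid any assumption on how $\mu$ splits, we look for a row $\mathbf U=\sum h^k\mathbf U_k(z,y)$ and a \emph{matrix} $M=\sum h^kM_k$. Here $\mathbf U_0=\mathbf v_0$, $M_0=\mu I$, and the entries of $\mathbf U_k$ lie in the algebraic tensor product $\mathcal P\otimes H^1_\#(Y)$. Put $\mathcal D=\nabla_y+h^3\nabla_z$. We require that, for all $\varphi\in H^1_\#(Y)$,
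\begin{equation}\label{formal}
\av{a\mathcal D\mathbf U\cdot\nabla\varphi}-h^3\av{\varphi\dv_z(a\mathcal D\mathbf U)}+h^4q(hz)\av{\mathbf U\varphi}_\Sigma
=\av{\mathbf U\varphi}\big(h^4\varkappa q_0+h^6M\big)
\end{equation}
as formal series, with $q(hz)=\sum h^kq_k(z)$. Write $\mathbf U_k=\mathbf v_k(z)+\mathbf W_k(z,y)$ with $\av{\mathbf W_k}=0$. For $k\ge1$ we require the entries of $\mathbf v_k$ to be orthogonal to those of $\mathbf v_0$.

First take $\av\varphi=0$. By the Lax--Milgram lemma, the terms of order $h^k$ determine $\mathbf W_k$ uniquely from $\mathbf U_l$, $l\le k-3$, and $M_l$, $l\le k-6$. With $N^\circ=N-\av N$ we find
\[
\mathbf W_0=\mathbf W_1=\mathbf W_2=0,\qquad\mathbf W_{k+3}=N^\circ\cdot\nabla\mathbf v_k+\mathbf W'_{k+3}.
\]
Here $\mathbf W'_{k+3}$ depends only on $\mathbf v_l$ and $M_l$ with $l<k$. In particular, $\mathbf W_3'=0$ and $\mathbf W_4'=q_0\chi\mathbf v_0$.

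Now take $\varphi=1$. Since $q_1=0$, the terms of order less than six cancel. The terms of order $h^{k+6}$ read
\[
-\dv_z\av{a(\nabla_y\mathbf W_{k+3}+\nabla_z\mathbf U_k)}+q_0\av{\mathbf W_{k+2}}_\Sigma
+\sum_{l=2}^{k+2}q_l\av{\mathbf U_{k+2-l}}_\Sigma=\sum_{l=0}^k\mathbf v_{k-l}M_l .
\]
For $k=0$ this is $H_0\mathbf v_0=\mu\mathbf v_0$. For $k\ge1$ it has the form
\[
(H_0-\mu)\mathbf v_k+\mathbf F_k=\mathbf v_0M_k ,
\]
where $\mathbf F_k$ has entries in $\mathcal P$ and is known from the previous steps. This determines $M_k=\int\mathbf v_0^T\mathbf F_k\,dz$, and then $\mathbf v_k$. So \eqref{formal} has a unique solution with our normalization. For $k=1$,
\[
\mathbf F_1=\varkappa q_3\mathbf v_0+q_0\big(\av{N^\circ}_\Sigma-\av{a\nabla\chi}\big)\cdot\nabla\mathbf v_0=\varkappa q_3\mathbf v_0 .
\]
The bracket vanishes, as one sees by testing each problem in \eqref{cell} with the solution of the other. Hence $M_1$ is the matrix \eqref{M1}.

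Let $G=\int\av{\mathbf U^T\mathbf U}dz=I+O(h^2)$. In \eqref{formal} take for $\varphi$ the entries of $\mathbf U(z,\cdot)$, and integrate by parts in $z$. The left-hand side becomes a symmetric matrix, so $GM$ is symmetric. From now on we replace $\mathbf U$ by $\mathbf UG^{-1/2}$ and $M$ by $G^{1/2}MG^{-1/2}$. Then \eqref{formal} still holds, the new Gram matrix is $I$, the new $M$ is symmetric, and $M_0$, $M_1$ are unchanged.

Equation \eqref{formal} is invariant under $(h,z)\mapsto(-h,-z)$. Suppose that $\mathbf v_0(-z)=\pm\mathbf v_0(z)$. By uniqueness, the original series satisfy $\mathbf U(-h,-z,y)=\pm\mathbf U(h,z,y)$ and $M(-h)=M(h)$. So in this case $G$ and the new $M$ are even in $h$.

\subsection{Justification}

Let $n\ge10$. Let $\mathbf U^{(n)}$ and $M^{(n)}$ be the partial sums up to $h^n$, and put
\begin{equation}\label{quasi}
\tilde{\mathbf u}^{(n)}(x)=h^{-d/2}\zeta(x)\,\mathbf U^{(n)}(x/h,x/\ve).
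\end{equation}
By Lemma~\ref{aux-S}(d), the Gram matrix of this row in $L^2(\Omega_\ve)$ is $I+O(h^{n+1})$.

Insert $\mathbf U^{(n)}$, $M^{(n)}$ and the Taylor polynomial of $q$ of degree $n$ into \eqref{formal}. The discrepancy is a finite sum of terms $h^kg(z)F(\varphi)$. Here $k>n$, $g\in\mathcal P$, and $F(\varphi)=\av{f_0\varphi+f\cdot\nabla\varphi}$ with $f_0,f\in L^2(Y)$.

For a compactly supported $\varphi\in H^1(\ve E)$, apply $F$ to the periodization in $y=x/\ve$ of $\ve^dg(x/h)\varphi(x)$. The result is
\[
\int_{\ve E}\Big(f_0(x/\ve)\,g(x/h)\varphi+\ve f(x/\ve)\cdot\nabla\big(g(x/h)\varphi\big)\Big)=O\big(h^{d/2}\|\varphi\|_{H^1}\big).
\]
This operation is linear in $g\otimes F$. By the product rule, it turns the two sides of \eqref{formal} into $\ve^2$ times the two sides of \eqref{weak}, written on $\ve E$ for the row $\mathbf U^{(n)}(x/h,x/\ve)$ and the matrix $\varkappa q_0/\ve+h^{-2}M^{(n)}$.

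For the row \eqref{quasi}, the discrepancy just described is thus $O(h^{n-7})\|\varphi\|_{H^1}$. The Taylor remainder of $q$ adds $O(h^{n+1}/\ve)\|\varphi\|_{H^1}$, and the cut-off adds an exponentially small term.

Let $m_i(h)$, $i\in\mathcal I$, be the ordered eigenvalues of $M^{(n)}(h)$. Let $\tilde u_i$ be the combinations of the entries of \eqref{quasi} given by corresponding orthonormal eigenvectors. Put $\tilde\alpha_i=\varkappa q_0/\ve+h^{-2}m_i(h)-\Lambda_\ve+1$. By Lemma~\ref{l-fact}, we have shown that
\[
|\fa(\tilde u_i,\varphi)-\tilde\alpha_i(\tilde u_i,\varphi)|\le Ch^{n-7}\fa[\varphi]^{1/2},\qquad\varphi\in\He .
\]
Equivalently,
\[
\sum_k\alpha_k^{-1}(\alpha_k-\tilde\alpha_i)^2(\tilde u_i,u_k^\ve)^2\le Ch^{2n-14}.
\]

By the first statement of the theorem, $\alpha_k=O(h^{-2})$ for $k\in\mathcal I$, and $|\alpha_k-\tilde\alpha_i|\ge c\alpha_k$ for $k\notin\mathcal I$. So the part of $\tilde u_i$ orthogonal to the $u_k^\ve$, $k\in\mathcal I$, is $O(h^{n-7})$ in $H^1$. The matrix $\big((\tilde u_i,u_k^\ve)\big)_{k,i\in\mathcal I}$ therefore lies within $O(h^{n-7})$ of an orthogonal matrix $\mathcal O$, and
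\[
\operatorname{diag}(\alpha_k)-\mathcal O\operatorname{diag}(\tilde\alpha_i)\,\mathcal O^T=O(h^{n-9}),\qquad
\Big\|u_k^\ve-\sum_i\mathcal O_{ki}\tilde u_i\Big\|_{H^1(\Omega_\ve)}\le Ch^{n-8}.
\]
The min-max principle for matrices gives $\mu_k^\ve=m_k(h)+O(h^{n-7})$ for $k\in\mathcal I$.

By Rellich's theorem \cite[Ch.~II, \S6]{Ka}, the eigenvalues of a symmetric matrix that depends analytically on one real parameter can be labelled so as to be analytic. Hence, for small $h>0$, each $m_k(h)$ is a convergent power series in $h$, and in $h^2$ if $M$ is even. The coefficients of $h$ are the ordered eigenvalues of $M_1$. Since $n$ is arbitrary and asymptotic coefficients are unique, Theorem~\ref{th-osc} is proved.\qed

\medskip
The term $h^k\mathbf U_k$ contributes $O(h^{k-4})$ to the $H^1$ norm of \eqref{quasi}. Applying the last estimate with $n+10$ in place of $n$, and dropping the extra terms, we obtain the expansion of the eigenfunctions.

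\begin{theorem}\label{th-ef-full}
Under the assumptions of the second statement of Theorem~\ref{th-osc}, for every $n$ and all small $\ve$ there is an orthogonal matrix $\mathcal O^\ve$ such that
\[
\big\|(u_j^\ve)_{j\in\mathcal I}-\tilde{\mathbf u}^{(n)}\mathcal O^\ve\big\|_{H^1(\Omega_\ve)}\le C_{n,\mu}\,\ve^{(n-3)/4}.
\]
\end{theorem}

\begin{remark}
A function $q\in C^4$ satisfying {\bf(H5)} lies between two functions that satisfy {\bf(H5)} and equal $q_0+q_2+q_3\pm C|x|^4$ near $0$. The eigenvalues are monotone in $q$. So $\mu_j^\ve=\mu_j+\mu_{j,1}\ve^{1/4}+O(\ve^{1/2})$ already holds for $q\in C^4$.
\end{remark}

\section{Proof of Theorem~\ref{th-sharp}}

\subsection{The quadratic term}

Let $a=I$ and $F_\xi=\xi+\nabla N_\xi$. For $\xi\ne0$ the function $|F_\xi|^2$ is not constant. Indeed, a harmonic function whose gradient has constant length is affine. So otherwise $N_\xi$ would be constant, and $\xi\cdot n$ would vanish on $\Sigma^0$. This is impossible for a bounded hole.

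By compactness of the unit sphere, there are finitely many smooth periodic functions $\varphi_k$ with $\av{\varphi_k}=0$ and $\sum_k\av{|F_\xi|^2\varphi_k}^2\ge c|\xi|^4$. For a small $t>0$ put
\[
f_\xi=-t\sum_k\av{|F_\xi|^2\varphi_k}\varphi_k,\qquad\Phi=1+iN_\xi-\tfrac12N_\xi^2+f_\xi .
\]
Then $(\nabla+i\xi)\Phi=(\nabla f_\xi-N_\xi F_\xi)+i\big(F_\xi+\xi(f_\xi-\frac12N_\xi^2)\big)$. Use \eqref{cell} with the test function $2N_\xi f_\xi-N_\xi^3/3$. In the notation of Lemma~\ref{aux-S}(c) we get
\[
a_\Phi=A+\av{|\nabla f_\xi|^2}+2\av{f_\xi|F_\xi|^2}+O(|\xi|^6),\qquad b_\Phi=1+O(|\xi|^4).
\]
Fix $t$ so small that the quartic part of $a_\Phi$ is at most $-c|\xi|^4$.

Let $u=J_\Phi(2-S)Tv$, and note that $(2-\hat\rho)\hat\rho=1+O(|\xi|^4)$. By Lemma~\ref{aux-S}(c),
\[
\sa[u]\le\int\hat T^2\mathsf A\,|\hat v|^2d\xi,\qquad\|u\|^2\ge\int\hat T^2\mathsf B\,|\hat v|^2d\xi .
\]
The functions $\mathsf A$, $\mathsf B$ are bounded and do not depend on $T$. Near $\xi=0$ they satisfy $\mathsf A\le A-c_1A^2$ with $c_1>0$, and $\mathsf B=1+O(A^2)$. Increase $L$ so that $\mathsf A\le A(1+LA)$ everywhere, and choose $T$ to satisfy \eqref{T}. Since $\rho_0$ is radial, $\hat T^2=1-L_1A+O(A^2)$ with $L_1>0$.

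We claim that there are $c_2,c_3>0$ such that, for all small $s>0$ and $s'=s-c_2s^2$,
\begin{equation}\label{symb}
\hat T^2(\mathsf A-s'\mathsf B)\le(1-L_1s)(A-s)-c_3\theta^4\qquad\text{on }\R^d .
\end{equation}
For small $A$ the left-hand side is at most
\[
(1-L_1s)(A-s)-L_1(A-s)^2-c_1A^2+c_2s^2+C(A+s)^3 .
\]
The form $L_1(A-s)^2+c_1A^2$ is positive definite in $(A,s)$. So, for small $c_2$ and $c_3$, \eqref{symb} holds when $A,s\le A_0$, for some $A_0>0$. If $A\ge A_0$, the left-hand side is at most $(1-c)A+Cs$ by \eqref{T}. Thus \eqref{symb} holds there too for small $s$ and $c_3$.

Let $w\in\operatorname{span}(w_1^\ve,\dots,w_j^\ve)$. Let $v$ be $w\circ\Theta^{-1}$ written in the variable $y$, with $\Theta$ adapted to the range of the new map. Here $\eta\le C$, so in the notation of Proposition~\ref{p-maps},
\[
\sa_0[v]+\ve X_0^2\le s\|v\|^2,\qquad s=\ve^2\big(e_j^\ve+C(1+\ve e_j^\ve)\big).
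\]
The pair $(u,v)$ is $C[v]$-matched, with $\phi=(2-S)Tv$. Also $X_0\le C\|v\|$ and $[v]^2\le\|\nabla v\|^2\le Cs\|v\|^2$. For small $s$, Lemma~\ref{l-weight} gives $\|u\|\ge\|v\|/2$. The same lemma and \eqref{symb} give
\[
\sa[u]+\ve X^2-s'\|u\|^2\le L_1s\ve X_0^2-c_3[v]^2+C\ve\big([v]\,\|v\|+(s+\ve)\|v\|^2\big)\le C(\ve s+\ve^2)\|v\|^2 .
\]
Return to the variable $x$, and use the functions $\psi^\ve u$ in the min-max principle. By \eqref{gs} and \eqref{Lam}, $\ve^2(\lambda_j^\ve-\Lambda_\ve)\le s'+C(\ve s+\ve^2)$. That is,
\[
\Delta_j^\ve\le-c_2(\ve e_j^\ve)^2+C(1+\ve e_j^\ve).
\]
This proves the first statement.

\subsection{The remaining examples}

\emph{Second statement.} Near $\overline\Omega$ let $q=q_0+\varkappa^{-1}\big(x\cdot(\aeff)^{-1}x\big)^m$. The numbers $m\in\{1,2\}$ and $q_0\in\{1,-1\}$ will be chosen below. Let $(e,v)$ be the normalized ground state of $-\dv(\aeff\nabla)+\big(z\cdot(\aeff)^{-1}z\big)^m$ in $\R^d$, and put $\ell=\ve^{1/(2m+2)}$. Then $\ell^2e_1^\ve\ge e$ and $\ell^2e_1^\ve\to e$. In particular, $\ve e_1^\ve\to0$.

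The Schwartz function $v$ depends only on $z\cdot(\aeff)^{-1}z$, so $\int\nabla v\otimes\nabla v$ is a multiple of $(\aeff)^{-1}$. By scaling, the kinetic and potential energies of $v$ are $me/(m+1)$ and $e/(m+1)$.

Use \eqref{gs} and the test function
\[
\zeta\psi^\ve\Big(v(x/\ell)+\frac\ve\ell\,N(x/\ve)\cdot(\nabla v)(x/\ell)\Big).
\]
By Lemma~\ref{aux-S}(d), the periodic factors can be replaced by their means with an error smaller than any power of $\ve$. The terms linear in $\ve/\ell$ then vanish by parity, and $(\ve/\ell)^2=o(\ve)$.

Since $\psi_t^2=1+2t\chi+O(t^2)$, the weight $(\psi^\ve)^2$ has the following effect, up to $O(\ve^2)$. It leaves the mass unchanged. It multiplies the potential energy by $1-2\ve q_0\gamma/\varkappa$. It multiplies the kinetic energy by $1+\ve q_0\gamma_1$, where $\gamma_1$ depends only on $a$ and $E$, because of the form of $\int\nabla v\otimes\nabla v$. Hence
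\[
\ell^2(\lambda_1^\ve-\Lambda_\ve)\le e\Big(1+\ve q_0\,\frac{m\gamma_1-2\gamma/\varkappa}{m+1}+o(\ve)\Big).
\]
As $\gamma>0$, the numerator is non-zero for at least one value of $m$. Choosing $q_0$ of the opposite sign, we get $\Delta_1^\ve\le-c\,\ve e_1^\ve$.

\emph{Third statement.} Here $q_0=0$ and $q=0$ on $\Sigma_\ve$, so $\lambda_1^\ve\le C$. Also $\omega(\ve)\le t$. By Lemma~\ref{aux-S}(d),
\[
\int_\Omega qw^2\ge t\big(c\|w\|^2-C\ve\|w\|\|\nabla w\|\big),\qquad w\in H_0^1(\Omega).
\]
Hence $ct/\ve-C\le e_1^\ve\le C/\ve$, which proves the claim.

\emph{Fourth statement.} Use the coordinates $\tilde x=(\aeff)^{-1/2}x$. Let $q_0=1$ and $\varkappa(q-q_0)=\sum_{k}k^2\tilde x_k^2+\tilde x_1^2\tilde x_2$ near $0$. Then $\mu_3=\mu_4$ is a double eigenvalue, with eigenfunctions $(2\tilde z_1^2-1)v_1$ and $\tilde z_2v_1$. The matrix \eqref{M1} has zero diagonal and a non-zero off-diagonal entry. So $\mu_{3,1}\ne0$.

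Now omit the cubic term, and use this formula in all of $\Omega$. Then $\sqrt\ve\,e_1^\ve-\mu_1$ is exponentially small, and Theorem~\ref{th-main} gives $\mu_1^\ve=\mu_1-\gamma\sqrt\ve+O(\ve)$.\qed

\section{Auxiliary results}

\begin{lemma}\label{aux-S}
Let $g$ be a periodic signed measure on $\R^d$ with finite variation on $K$.
\begin{itemize}
\item[(a)] For every affine function $l$, $\int\rho(y-z)l(y)\,dg(y)=g(K)\,l(z)$.
\item[(b)] For fixed $R$ and $\alpha$, the function $z\mapsto\sup_{|y-z|\le R}|\partial^\alpha S\phi(y)|$ has $L^2$ norm at most $C\|\phi\|$. In particular, $\int|\partial^\alpha S\phi|^2d|g|\le C\|\phi\|^2$.
\item[(c)] Let $\Phi(y,\xi)=\sum\Phi_\alpha(y)(i\xi)^\alpha$ be a finite sum with real $\Phi_\alpha\in H^1_\#(Y)$. Put
\[
J_\Phi\phi=\sum\Phi_\alpha\,\partial^\alpha S\phi,\qquad
a_\Phi(\xi)=\av{a(\nabla+i\xi)\Phi\cdot\overline{(\nabla+i\xi)\Phi}},\qquad b_\Phi(\xi)=\av{|\Phi|^2}.
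\]
Then
\[
\Big|\sa[J_\Phi\phi]-\int a_\Phi\hat\rho^2|\hat\phi|^2d\xi\Big|
+\Big|\|J_\Phi\phi\|^2-\int b_\Phi\hat\rho^2|\hat\phi|^2d\xi\Big|\le C\int\theta^6|\hat\phi|^2d\xi .
\]
\item[(d)] For a Schwartz function $F$ and every $n$, $\ve^d\int F(\ve y)\,dg(y)=g(K)\int F+O(\ve^n)$. If $g$ has a bounded density and $F\in W^{1,1}(\R^d)$, the same formula holds with an error of at most $C\ve\|\nabla F\|_{L^1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The Schwartz function $\hat\rho$ is even and equals one at $0$. It vanishes, together with its first and second derivatives, on $2\pi\mathbb Z^d\setminus\{0\}$. By Poisson summation, $\sum_k\rho(y+k)=1$ and $\sum_k(y+k)\rho(y+k)=0$. This gives (a).

The supremum in (b) is bounded by the convolution of $|\phi|$ with a bounded function of compact support. This gives (b).

For (c), we may assume by (b) that $\phi$ is a Schwartz function. Both forms are sums of integrals $\int f\,\partial^\alpha S\phi\,\partial^\beta S\phi$ with periodic $f\in L^1(K)$. Expand $f$ in a Fourier series, whose coefficients are bounded. The zero modes give the main terms. For $k\ne0$ and $\xi'=\xi+2\pi k$,
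\[
|\xi^\alpha\hat\rho(\xi)|\,|\xi'^\beta\hat\rho(\xi')|\le C|k|^{-d-1}\theta(\xi)^3\theta(\xi')^3 .
\]
If $|\xi|\le1$, this follows from Taylor's formula for $\hat\rho$ at $2\pi k$. The case $|\xi'|\le1$ is symmetric. Otherwise both values of $\theta$ equal one, and $\max(|\xi|,|\xi'|)\ge\pi|k|$. The Cauchy--Schwarz inequality and summation over $k$ finish the proof of (c).

The first part of (d) is Poisson summation. The second is the $L^1$ Poincar\'e inequality in each cell.
\end{proof}

\begin{lemma}\label{aux-cell}
The functions $N$ and $\chi$ are bounded. For small $|t|$ there are
\[
\Lambda(t)=\varkappa t-\gamma t^2+O(t^3),\qquad\psi_t=1+t\chi+O(t^2)\ \text{ in }H^1_\#(Y)\cap L^\infty(Y),
\]
with the following property. Multiplication by $\psi_t$ is an isomorphism of $H^1(E)$, and for $u=\psi_tw$
\begin{equation}\label{gs}
\int_Ea\nabla u\cdot\nabla u+t\int_\Sigma u^2-\Lambda(t)\int_Eu^2=\int_E\psi_t^2\,a\nabla w\cdot\nabla w .
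\end{equation}
\end{lemma}

\begin{proof}
Suppose that $f\in H^1_\#(Y)$, $\av f=0$, and $|\av{a\nabla f\cdot\nabla\varphi}|\le\|\varphi\|_{W^{1,1}(Y)}$ for all $\varphi\in H^1_\#(Y)$. Then $\|f\|_{H^1}\le C$. For large $k$, testing with $(f-k)_+$ gives $\|(f-k)_+\|_{H^1}\le C|\{f>k\}|^{1/2}$, and the same holds for $-f$. The Sobolev inequality and Stampacchia's iteration \cite{St} yield $\|f\|_{L^\infty}\le C$. The trace operator maps $W^{1,1}(Y)$ to $L^1(\Sigma^0)$, so this applies to $N$ and $\chi$.

We look for $\psi=1+f$ with $\av f=0$ and
\[
\av{a\nabla f\cdot\nabla\varphi}=t\big(\av\psi_\Sigma\av{\psi\varphi}-\av{\psi\varphi}_\Sigma\big),\qquad\varphi\in H^1_\#(Y).
\]
The right-hand side vanishes for $\varphi=1$. By the bound just proved, for small $|t|$ this is a fixed point problem for a contraction of the unit ball of the mean-zero subspace of $H^1_\#\cap L^\infty$. Its solution is $f=t\chi+O(t^2)$. Put $\Lambda(t)=t\av\psi_\Sigma$. Then $\Lambda(t)$ has the stated expansion, and
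\[
\av{a\nabla\psi\cdot\nabla\varphi}+t\av{\psi\varphi}_\Sigma=\Lambda(t)\av{\psi\varphi}.
\]
For bounded $w\in H^1(E)$ with compact support, take for $\varphi$ the periodization of $\psi w^2$. This gives \eqref{gs}. Together with the trace inequality, \eqref{gs} shows that the $H^1$ norms of $u$ and $w$ are equivalent. The general case follows by density.
\end{proof}

\begin{lemma}\label{aux-shift}
Let $R>0$, and let $\mathcal N$ be a neighbourhood of $\partial\Omega$. For small $\ve$ there is a diffeomorphism $\Theta$ of $\R^d$, equal to the identity outside $\mathcal N$, such that
\[
\|\Theta-\mathrm{id}\|_{C^1}\le C\ve,\qquad\|v\circ\Theta^{-1}-v\|\le C\ve\|\nabla v\|\quad\text{for }v\in H^1(\R^d).
\]
It maps the $R\ve$-neighbourhood of $\Omega$ into $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>R\ve\}$. Moreover, for $u\in\He$,
\begin{equation}\label{layer}
\int_{\Omega_\ve\setminus\ve E}u^2+\ve\int_{\ve\Sigma\setminus\Sigma_\ve}u^2\le C\ve^2\int_{\Omega_\ve}|\nabla u|^2 .
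\end{equation}
\end{lemma}

\begin{proof}
Cover $\partial\Omega$ by finitely many open subsets of $\mathcal N$, in each of which $\Omega$ is a Lipschitz epigraph in some direction $n_k$. Take smooth functions $\zeta_k\ge0$ with compact supports in these sets and with $\sum\zeta_k=1$ near $\partial\Omega$. Put $V=\sum\zeta_kn_k$.

Let $x\in\overline\Omega$, and let $s>0$ be small. Perform the displacements $s\zeta_k(x)n_k$ one at a time, the largest one last. Each of them keeps the point in $\overline\Omega$. If $x$ is near $\partial\Omega$, the last one takes it to a distance at least $cs$ from $\partial\Omega$. Thus $\operatorname{dist}(x+sV(x),\R^d\setminus\Omega)\ge cs$ for all $x\in\overline\Omega$.

Take $\Theta=\mathrm{id}+sV$ with $s=4R\ve/c$. For small $\ve$ this is a diffeomorphism with Lipschitz constant at most two, which gives the mapping property. The $L^2$ bound follows by integrating $\nabla v$ along the segments $[x,\Theta(x)]$.

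To prove \eqref{layer}, extend $u$ into the holes by the rescaled operator $\Pi$. This gives $\tilde u\in H_0^1(\Omega)$ with $\|\nabla\tilde u\|\le C\|\nabla u\|$. For $R>\sqrt d$, the function $\tilde u\circ\Theta^{-1}$ vanishes in all the cells with $i\notin I_\ve$. Hence the $L^2$ norm of $u$ over these cells is at most $C\ve\|\nabla u\|$. The scaled trace inequality in the same cells bounds the surface integral.
\end{proof}

\end{document}
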